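\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\lm}{\mathfrak{m}}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
\newcommand{\Ox}{\mathcal{O}}
\newcommand{\Lx}{\mathcal{L}}
\newcommand{\Qx}{\mathcal{Q}}
\newcommand{\Wx}{\mathcal{W}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
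\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The null cone of several copies of a simple Lie algebra:\\ normality and the Cohen--Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine when the null cone of $r\geq 2$ copies of a complex simple Lie algebra $\g$ is normal, when it is Cohen--Macaulay, and when it has rational singularities. The three properties turn out to be equivalent. They hold exactly for $\g=\lsl_2,\lsl_3$ with any $r$, and for $\g=\lsl_4,\lsl_5$ with $r=2$. In particular, the variety of simultaneously nilpotent pairs of $n\times n$ matrices is normal if and only if $n\leq 5$. The proof rests on computing isotypic components of the cohomology of homogeneous bundles on the Springer resolution.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
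The nilpotent cone of a complex simple Lie algebra $\g$ is a normal complete intersection by a theorem of Kostant \cite{Kos}, and it has rational singularities by a theorem of Hesselink \cite{Hes}. Much less is known about its analog for several copies of $\g$. The \emph{null cone} $\Nc_r=\Nc_r(\g)\subset\g^r$ is the reduced variety on which all invariant polynomials without constant term vanish. By the Hilbert--Mumford criterion, it consists of the tuples that lie in the nilradical of a common Borel subalgebra. For $\g=\lsl_n$ these are the tuples of matrices that can be made strictly triangular by one change of basis.

The variety $\Nc_r$ has been studied in invariant theory by Kraft and Wallach \cite{KW}, and in connection with commuting varieties by Charbonnel and Zaiter \cite{CZ}. For $r=2$ it is a component of the nilpotent bicone of Charbonnel and Moreau \cite{CM}. The question about its singularities has a source in number theory as well. In his work on ordinary deformation rings of Galois representations, Snowden \cite{Sno} showed that $\Nc_r(\lsl_2)$ is Cohen--Macaulay, and one would like to know how far this extends to higher rank.

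This question was taken up by Vilonen and Xue \cite{VX}, whose paper is the closest to the present one. They reduced it to the cohomology of tensor powers of the tangent bundle of the flag variety, and proved that $\Nc_r(\lsl_3)$ has rational singularities for all $r$. They also found that the null cone is not normal in type $B_2$, and that in type $A_5$ its normalization need not have rational singularities. Their computation for the third tensor power shows moreover that $\Nc_r(\lsl_4)$ is not normal for $r\geq3$. They point out that the cohomology of the whole tensor algebra appears difficult to compute. To our knowledge no classification has been obtained since. In particular, the most basic case, that of pairs of $n\times n$ matrices, has remained undecided for $n\geq 4$.

\subsection{Summary}
We give the complete answer (Theorem \ref{thm-main}). For $r\geq2$, the variety $\Nc_r(\g)$ is normal if and only if it is Cohen--Macaulay, if and only if it has rational singularities. The following table shows when this happens.
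\[
\begin{array}{|c||c|c|c|}\hline
 & \lsl_2,\ \lsl_3 & \lsl_4,\ \lsl_5 & \text{all other simple }\g\\ \hline\hline
r=2 & \text{yes} & \text{yes} & \text{no}\\ \hline
r\geq 3 & \text{yes} & \text{no} & \text{no}\\ \hline
\end{array}
\]

Our starting point is the method by which Lachowska and Qi \cite{LQ} computed centers of small quantum groups. One pushes a bundle from the Springer resolution down to the flag variety, presents it as a module over a Borel subgroup, and computes one isotypic component of its cohomology at a time. The Bernstein--Gelfand--Gelfand (BGG) resolution turns each such component into a finite complex of weight spaces. This suits the problem of normality, because a few well-chosen components are enough to detect a function on the normalization that is not a polynomial.

Section \ref{sec-tangent} contains the reduction to the flag variety and a vanishing theorem for simply-laced $\g$ (Theorem \ref{thm-vanishing}). The vanishing theorem is proved by showing that a certain cohomology module is generated by its invariants, while the BGG complex shows that it has none.

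Section \ref{sec-A} treats type $A$. We first bound the weights in the syzygies of $\Nc_r(\lsl_n)$ for small $n$, which gives all the positive entries of the table. We then compute the multiplicity of the representation with highest weight $(1,1,0,\dots,0,-1,-1)$ in the normalization. For pairs of matrices and $n\geq 6$, it exceeds the number of polynomial covariants already in degree $n$ (Proposition \ref{prop-count}).

Section \ref{sec-other} treats the other types. When there are two root lengths, the obstruction comes from the subregular Springer fiber. For $\mathfrak{so}_8$, the BGG complex produces an explicit quartic function on the normalization. We locate a point at which this function is not regular, and transport the resulting singularity to all types $D$ and $E$.

\subsection{Some further questions}
Our results concern $\Nc_r$ itself. We do not decide when its normalization has rational singularities. For $r=2$ and simply-laced $\g$, Theorem \ref{thm-vanishing} shows that no obstruction occurs in degree at most two in one of the variables. It would also be interesting to describe the non-normal locus of $\Nc_2(\lsl_6)$, and to know in which positive characteristics the table stays valid.

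\section{The null cone and the tangent bundle}\label{sec-tangent}

\subsection{Elements}

\paragraph{Notation.}
We work over $\C$. Let $G$ be the simply connected group with Lie algebra $\g$, and let $B$ be the Borel subgroup corresponding to the \emph{negative} roots. We write $\lb$ for its Lie algebra, $\n$ for the nilradical of $\lb$, and
\[
\h=\lb/\n,\qquad \lu=\g/\lb\cong\n^*,\qquad X=G/B.
\]
The weights of $\lu$ are the positive roots. For a positive root $\alpha$, we denote by $e_\alpha$ and $f_\alpha$ root vectors of weights $\alpha$ and $-\alpha$. The Weyl group is $W$, its dot action is $w\cdot\lambda=w(\lambda+\rho)-\rho$, and $L_\lambda$ is the simple module of highest weight $\lambda$.

A $B$-module $E$ and the bundle $G\times_BE$ will be denoted by the same letter. Thus $\lu$ is the tangent bundle of $X$ and $\n$ is the cotangent bundle. The weight spaces of $E$ are written $E[\mu]$, and $\C_\chi$ is the one-dimensional module of weight $\chi$.

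Put $U=(\C^r)^*$, so that $\C[\g^r]=S^\bullet(\g\otimes U)$ and $\C[\n^r]=S^\bullet(\lu\otimes U)$. For $x=(x_1,\dots,x_r)\in\n^r$, let $a_\alpha(x)\in\C^r$ be the vector of coefficients of $f_\alpha$ in $x_1,\dots,x_r$. Its entries are linear functions of weight $\alpha$. Schur functors are denoted by $\Sch_\lambda$.

\paragraph{Relation to the flag variety.}
The null cone $\Nc_r=G\cdot\n^r$ is the image of the proper map
\[
\pi:\Nt_r:=G\times_B\n^r\lra\Nc_r .
\]
For $r=1$ this is the Springer resolution, which we write as $\Nt\to\Nc$. We pull $B$-modules back to $\Nt$ without changing their names, so that $\mH^k(\Nt,E)=\mH^k(X,S^\bullet(\lu)\otimes E)$.

\begin{lemma}\label{lemma-R1}
The map $\pi$ is an isomorphism outside a closed subset of codimension at least $r$ in $\Nc_r$. In particular, if $r\geq 2$ and $\Nc_r$ is Cohen--Macaulay, then it is normal.
\end{lemma}
\begin{proof}
The Springer resolution is an isomorphism over the regular orbit. Hence $\pi$ is an isomorphism over the set of tuples having a regular linear combination. A tuple $x\in\n^r$ has no regular linear combination exactly when $a_\alpha(x)=0$ for some simple root $\alpha$, which is a condition of codimension $r$. The last claim follows from Serre's criterion.
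\end{proof}

It follows that the normalization of $\C[\Nc_r]$ is
\begin{equation}\label{eqn-normalization}
\C[\Nt_r]=\mH^0(X,S^\bullet(\lu\otimes U))=\bigoplus_\lambda \mH^0(X,\Sch_\lambda\lu)\otimes\Sch_\lambda U .
\end{equation}
We obtain the following criterion, which is that of \cite[Section 4]{VX} written with Schur functors.

\begin{lemma}\label{lemma-criterion}
The variety $\Nc_r$ is normal if and only if $\Sch_\lambda\g\to\mH^0(X,\Sch_\lambda\lu)$ is onto for all partitions $\lambda$ with at most $r$ parts. In particular, if $\Nc_r$ is not normal, then neither is $\Nc_{r+1}$. \hfill$\square$
\end{lemma}

\paragraph{Classical results.}
We will use three known statements besides the Borel--Weil--Bott theorem.

\begin{theorem}[Kostant \cite{Kos}, Hesselink \cite{Hes}, Broer \cite{Br1}]\label{thm-Broer}
We have $\mH^0(\Nt,\Ox)=\C[\Nc]$. If $\chi$ is dominant, then $\mH^k(\Nt,\C_\chi)=0$ for $k>0$.
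\end{theorem}

The second statement combines Bott's theorem on relative Lie algebra cohomology \cite{Bott} with the BGG resolution \cite{BGG}.

\begin{proposition}[{\cite[Proposition 2.8]{LQ}}]\label{prop-BGG}
Let $E$ be a finite-dimensional $B$-module and $\lambda$ a dominant weight. Then $\mathrm{Hom}_G(L_\lambda,\mH^k(X,E))$ is the $k$-th cohomology of a complex
\[
0\lra E[\lambda]\lra\bigoplus_{\ell(w)=1}E[w\cdot\lambda]\lra\bigoplus_{\ell(w)=2}E[w\cdot\lambda]\lra\cdots .
\]
The first differential has components $\pm f_\alpha^{\langle\lambda,\check\alpha\rangle+1}$, where $\alpha$ runs over the simple roots.
\end{proposition}

In degree zero, an element $\varphi$ of the kernel corresponds to a section that is a highest weight vector and takes the value $\varphi$ at the base point.

The third statement is the Kempf--Lascoux--Weyman method, applied to the subbundle $\n^r\subset\g^r$. The annihilator of this subbundle is $\lb\otimes U$. We may replace $\lsl_n$ by $\mathfrak{gl}_n$ here, which does not change $\Nc_r$.

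\begin{theorem}[{\cite[Theorems 5.1.2 and 5.1.3]{Wey}}]\label{thm-Weyman}
Put $\FF_i=\bigoplus_j\mH^{j-i}(X,\wedge^j(\lb\otimes U))$. If $\FF_i=0$ for $i<0$ and $\FF_0=\C$, then $\Nc_r$ is normal and has rational singularities.
\end{theorem}

\subsection{A vanishing theorem on the Springer resolution}
In this subsection $\g$ is simply-laced. For $\chi$ in the root lattice put $q(\chi)=(\chi,\chi)/2$, normalized so that $q=1$ on roots.

All cohomology groups on $\Nt$ below are $G$-equivariant $\C[\Nc]$-modules. We say that such a module is \emph{generated by invariants} if it is generated over $\C[\Nc]$ by its $G$-fixed vectors. As $G$ is reductive, this property passes to quotients and extensions. The proof of the next lemma uses Demazure's reduction to $\PP^1$, in the form in which Broer applied it to $\Nt$ \cite{Br2}.

\begin{lemma}\label{lemma-top}
Let $E$ be a finite-dimensional $B$-module whose weights $\chi$ lie in the root lattice and satisfy $q(\chi)\leq d$. Then $\mH^k(\Nt,E)=0$ for $k>d$, and $\mH^d(\Nt,E)$ is generated by invariants.
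\end{lemma}
\begin{proof}
Filtering $E$, we may assume that $E=\C_\chi$ and $d=q(\chi)$. We use induction on $q(\chi)$ and, for fixed $q(\chi)$, descending induction on the height of $\chi$. For dominant $\chi$ the claim is Theorem \ref{thm-Broer}.

Otherwise choose a simple root $\alpha$ with $\langle\chi,\check\alpha\rangle=-m<0$. Let $P_\alpha$ be the corresponding minimal parabolic subgroup, $\n_\alpha$ its nilradical, and $D=G\times_B\n_\alpha$. The divisor $D\subset\Nt$ is cut out by $a_\alpha$, so for every weight $\psi$ there is an exact sequence
\begin{equation}\label{eqn-divisor}
0\lra\C_{\psi+\alpha}\lra\C_\psi\lra\C_\psi|_D\lra0 .
\end{equation}
Moreover, $D$ is a $\PP^1$-bundle over $T^*(G/P_\alpha)$. If $m=1$, then $\C_\chi|_D$ has no cohomology. Hence $\C_\chi$ has the same cohomology as $\C_{\chi+\alpha}=\C_{s_\alpha\chi}$, and the induction applies.

Let $m\geq2$, and put $\chi'=\chi+(m-1)\alpha$. Then $\mH^k(D,\C_\chi)\cong\mH^{k-1}(D,\C_{\chi'})$, and
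\[
q(\chi+\alpha)=q(\chi')=d-m+1<d .
\]
For $k\geq d$, the sequence \eqref{eqn-divisor} with $\psi=\chi$ therefore gives $\mH^k(\Nt,\C_\chi)\cong\mH^{k-1}(D,\C_{\chi'})$. With $\psi=\chi'$ it now gives an exact sequence
\[
\mH^{k-1}(\Nt,\C_{\chi'})\lra\mH^k(\Nt,\C_\chi)\lra\mH^k(\Nt,\C_{s_\alpha\chi})\lra0 .
\]
By induction, the outer terms vanish for $k>d$ and are generated by invariants for $k=d$.
\end{proof}

\begin{theorem}\label{thm-vanishing}
Let $\g$ be simply-laced. Then $\mH^k(X,S^a(\lu)\otimes S^b(\lu))=0$ for all $k>0$, $a\geq0$ and $b\leq 2$. In particular, $\mH^k(X,\Sch_{(a,b)}\lu)=0$ for $k>0$ and $b\leq2$.
\end{theorem}
\begin{proof}
The case $b=0$ is contained in Theorem \ref{thm-Broer}. For $b\geq1$, the weights of $S^\bullet(\lu)\otimes S^b(\lu)$ are nonempty sums of positive roots, so none of them has the form $w\cdot0$. By Proposition \ref{prop-BGG} with $\lambda=0$,
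\begin{equation}\label{eqn-noinv}
\mH^k(\Nt,S^b(\lu))^G=0\qquad(k\geq0,\ b\geq1).
\end{equation}

The bundle $\g$ is trivial, so it has no higher cohomology on $\Nt$. The sequence $0\to\lb\to\g\to\lu\to0$ shows that $\mH^1(\Nt,\lb)$ is a quotient of $\mH^0(\Nt,\lu)$, and thus has no invariants. Lemma \ref{lemma-top} with $d=1$ now gives $\mH^k(\Nt,\lb)=0$ for all $k>0$. This settles $b=1$.

Next, the Koszul resolution
\[
0\lra\wedge^2\lb\lra\lb\otimes\g\lra S^2(\g)\lra S^2(\lu)\lra0
\]
gives $\mH^k(\Nt,S^2(\lu))\cong\mH^{k+2}(\Nt,\wedge^2\lb)$ for $k\geq1$. A nonzero weight of $\wedge^2\lb$ is a root or a sum of two distinct roots, so it has $q\leq3$. By Lemma \ref{lemma-top}, these groups vanish for $k\geq 2$ and are generated by invariants for $k=1$. By \eqref{eqn-noinv} they vanish for $k=1$ as well.
\end{proof}

\section{The null cone in type \texorpdfstring{$A$}{A}}\label{sec-A}

\subsection{Notation}
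Let $X_n$ be the variety of complete flags in $\C^n$, and let $\lb_n\subset\mathfrak{gl}_n$ be the lower triangular matrices. Dominant weights of $GL_n$ are non-increasing sequences of $n$ integers.

Let $V=\C^{m+1}$. On the space $\PP(V)$ of lines we have the tautological line bundle $\Lx$ and the quotient bundle $\Qx=V/\Lx$. The projection $\mathrm{pr}:X_{m+1}\to\PP(V)$ has fiber $X_m$. For a dominant weight $\nu$ of $GL_m$ and an integer $j$, Bott's theorem says the following. The bundle $L_\nu(\Qx)\otimes\Lx^j$ has no cohomology unless, for some $0\leq p\leq m$, the sequence
\begin{equation}\label{eqn-Bott}
\mu=(\nu_1,\dots,\nu_{m-p},\ j-p,\ \nu_{m-p+1}+1,\dots,\nu_m+1)
\end{equation}
is non-increasing. In that case its only cohomology is $L_\mu$, in degree $p$.

\subsection{Matrices of small size}
Write $\FF_i(n)=\bigoplus_j\mH^{j-i}(X_n,\wedge^j(\lb_n\otimes U))$. The scalars act trivially, so the highest weights of this $GL_n$-module have entries summing to zero. The outer automorphism of $GL_n$ that preserves $\lb_n$ shows that, if $L_\nu$ occurs in $\FF_i(n)$, then so does $L_\nu^*$.

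\begin{lemma}\label{lemma-tower}
As a $GL_{m+1}$-module, $\FF_{i'}(m+1)$ is a subquotient of a direct sum of modules
\[
L_\mu\otimes\wedge^{j}(V^*\otimes U).
\]
The sum runs over the irreducible summands $L_\nu$ of all $\FF_i(m)$, and over the pairs $j\geq0$, $0\leq p\leq m$ for which \eqref{eqn-Bott} is non-increasing and $i'=i+c$, where $c:=j-p$.
\end{lemma}
\begin{proof}
On $X_{m+1}$ there is an exact sequence $0\to\Lx\otimes V^*\to\lb_{m+1}\to\lb_m\to0$. So $\wedge^\bullet(\lb_{m+1}\otimes U)$ is filtered, with quotients
\[
\Lx^j\otimes\wedge^j(V^*\otimes U)\otimes\wedge^{j'}(\lb_m\otimes U).
\]
The $k$-th direct image of the last factor under $\mathrm{pr}$ is the sum of the bundles $L_\nu(\Qx)$ over the summands $L_\nu$ of $\mH^k(X_m,\wedge^{j'}(\lb_m\otimes U))$. Now apply \eqref{eqn-Bott} and the Leray spectral sequence. We have $i=j'-k$ and $i'=(j+j')-(k+p)$.
\end{proof}

Let $L_{\nu'}$ be a constituent of one of the modules in the lemma. If $p=0$, then $\nu_m\geq j\geq0$, which forces $\nu=0$, $j=0$, $\nu'=0$ and $i'=i$. If $p\geq1$, then
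\begin{equation}\label{eqn-bounds}
c\geq\nu_m+1,\qquad \nu'_{m+1}\geq\nu_m+1-\min(r,\,p+c).
\end{equation}
The first inequality holds because $\mu$ is non-increasing. The second holds because $\nu'-\mu$ is a weight of $\wedge^j(V^*\otimes U)$.

\begin{proposition}\label{prop-positive}
The variety $\Nc_r(\lsl_n)$ is normal and has rational singularities if $n\leq 3$, or if $r=2$ and $n\leq5$.
\end{proposition}
\begin{proof}
Consider the following two properties.
\begin{itemize}
\item[$(R_m)$] $\FF_i(m)=0$ for $i<0$, and $\FF_0(m)=\C$.
\item[$(P_m)$] $(R_m)$ holds, and every $L_\nu$ in $\FF_i(m)$ satisfies $\nu_m\geq -i$.
\end{itemize}
By duality, $(P_m)$ also gives $\nu_1\leq i$.

Property $(P_m)$ implies $(R_{m+1})$. Indeed, the terms with $p\geq1$ have $i'=i+c\geq i+\nu_m+1\geq1$. The terms with $p=0$ have $i'=i$, and for $i=0$ they give one copy of $\C$, the constants. By Theorem \ref{thm-Weyman}, it remains to prove $(P_1)$ and $(P_2)$ for all $r$, and $(P_3)$ and $(P_4)$ for $r=2$. In each step we only have to consider the terms with $p\geq1$.

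Property $(P_1)$ is clear. For $(P_2)$ we have $\nu=0$ and $p=1$, so \eqref{eqn-bounds} gives $\nu'_2\geq-c\geq-i'$.

Now let $r=2$. By \eqref{eqn-bounds} and induction, every $L_\nu$ in $\FF_\bullet(m)$ has $\nu_m\geq1-m$, and dually $\nu_1\leq m-1$. Let $m\in\{2,3\}$ and assume $(P_m)$. We must show that $\nu'_{m+1}\geq-i-c$.
\begin{itemize}
\item If $c\geq1$, then $\nu'_{m+1}\geq\nu_m-1\geq-i-c$.
\item If $c=0$ and $p=1$, then $\nu'_{m+1}\geq\nu_m\geq-i$.
\item If $c=0$ and $p\geq2$, then $\nu$ has two negative entries. So $m=3$ and $\nu_1\geq1-\nu_3$, whence $\nu'_4\geq\nu_3-1\geq-\nu_1\geq-i$.
\item If $c<0$, then $\nu_m\leq c-1\leq-2$, so that $m=3$, $\nu_3=-2$ and $c=-1$. Here $p=1$, since otherwise $\nu_2\leq-2$ and $\nu_1\geq4$. Thus $\nu'_4\geq\nu_3+1\geq-i-c$.
\end{itemize}
This proves $(P_3)$ and $(P_4)$.
\end{proof}

For $n\leq 3$ the proposition recovers the results of \cite{Sno} and \cite{VX}.

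\subsection{A multiplicity computation}
We consider the three dominant weights
\[
\theta=(1,0,\dots,0,-1),\qquad\sigma=(1,1,0,\dots,0,-2),\qquad\kappa=(1,1,0,\dots,0,-1,-1).
\]
Let $m_n(\mu)$ be the class of the multiplicity space $\mathrm{Hom}_G(L_\mu,\C[\Nt_r(\lsl_n)])$ in the ring of polynomial representations of $GL(U)$. This ring is graded by degree, and we allow power series. We put $m_3(\kappa)=0$, and we abbreviate
\[
s_k=[S^kU],\qquad s=s_1,\qquad s_{-1}=0,\qquad\delta=[\wedge^2U].
\]
An inequality between classes means that their difference has nonnegative coefficients in the basis $[\Sch_\lambda U]$.

\paragraph{Polynomial covariants.}
Let $\Wx=\bigoplus_{k\geq1}U^{\otimes k}$ be the space of noncommutative polynomials in $x_1,\dots,x_r$ without constant term.

\begin{lemma}\label{lemma-words}
For $n\geq4$, the multiplicity space of $L_\kappa$ in $\C[\Nc_r(\lsl_n)]$ is a quotient of $S^2\Wx$.
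\end{lemma}
\begin{proof}
Let $V=\C^n$. The self-dual module $L_\kappa$ is a summand of $\mathrm{End}(\wedge^2V)$, and hence of $\mathrm{End}(V\otimes V)$. By the first fundamental theorem \cite{Pro}, the equivariant polynomial maps $\mathfrak{gl}_n^r\to\mathrm{End}(V\otimes V)$ are spanned over the invariants by the maps $w_1\otimes w_2$ and their composites with the flip, where $w_1,w_2$ are words in the $x_i$. Invariants of positive degree vanish on $\Nc_r$. After projection to $L_\kappa$, the flip only changes the sign, and the result is symmetric in $w_1$ and $w_2$. It is zero if one of the words is empty, because $L_\kappa$ does not occur in $\mathrm{End}(V)$.
\end{proof}

\paragraph{Covariants on the normalization.}
Only two cohomological degrees on $\PP^{n-1}$ can contribute to our three weights, and this leads to a closed recursion.

\begin{lemma}\label{lemma-recursion}
We have $m_3(\theta)=s+s^2$ and $m_3(\sigma)=ss_2+\delta$. For $n\geq4$,
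\begin{equation}\label{eqn-recursion}
\begin{aligned}
m_n(\theta)&=s\,m_{n-1}(\theta)+s,\\
m_n(\sigma)&=s_2\,m_{n-1}(\sigma)+\delta\,m_{n-1}(\kappa)+s^2\,m_{n-1}(\theta)+\delta,\\
m_n(\kappa)&=s\,m_{n-1}(\kappa)+(s-1)\,m_{n-1}(\sigma)+s\,m_{n-1}(\theta)+\varepsilon_n,
\end{aligned}
\end{equation}
where $\varepsilon_n\geq0$. If $r=2$, then $\varepsilon_n$ is divisible by $\delta^3$.
\end{lemma}
\begin{proof}
Let $\mathcal R=\mathrm{pr}_*S^\bullet(\lu\otimes U)$, a graded homogeneous bundle on $\PP^{n-1}$ with $\mH^0(\mathcal R)=\C[\Nt_r]$. Restricted to the Borel subgroup of $GL_{n-1}\times GL_1$, the module $\lu$ is the direct sum of the module $\lu$ for $GL_{n-1}$ and the fiber of $\Qx\otimes\Lx^{-1}$. Hence $\mathcal R$ has the same composition factors as
\[
\bigoplus_{\eta}\bigoplus_{k\geq 0}\ m_{n-1}(\eta)\otimes L_\eta(\Qx)\otimes S^k(\Qx\otimes U)\otimes\Lx^{-k}.
\]
The trivial weight has $m_{n-1}(0)=1$, by Proposition \ref{prop-BGG}.

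By \eqref{eqn-Bott}, a factor $L_\nu(\Qx)\otimes\Lx^{-k}$ can contribute $L_\mu$ to $\mH^p$ only if $\mu_{n-p}=-k-p$. This leaves the cases in the table. Its last column lists, by the Pieri rules, the weights $\eta$ for which $L_\nu$ occurs in $L_\eta(\Qx)\otimes S^k(\Qx\otimes U)$, together with the multiplicity.
\[
\begin{array}{|c|c|c|c|l|}\hline
\mu&p&k&\nu&\eta\ \text{(multiplicity)}\\ \hline\hline
\theta&0&1&(1,0,\dots,0)&0\ (s),\quad\theta\ (s)\\ \hline
\sigma&0&2&(1,1,0,\dots,0)&0\ (\delta),\quad\theta\ (s_2+\delta),\quad\sigma\ (s_2),\quad\kappa\ (\delta)\\ \hline
\kappa&0&1&(1,1,0,\dots,0,-1)&\theta\ (s),\quad\sigma\ (s),\quad\kappa\ (s)\\ \hline
\kappa&1&0&\sigma&\sigma\ (1)\\ \hline
\end{array}
\]
For $n=4$ the entries with $\eta=\kappa$ are absent. Taking Euler characteristics and using $s_2+\delta=s^2$, we obtain \eqref{eqn-recursion}, where $\varepsilon_n$ is the multiplicity space of $L_\kappa$ in $\mH^1(\mathcal R)$. The same argument gives $m_2(\theta)=s$ and the values for $n=3$. For $\mu=\sigma$ and $n=3$, the only terms are $\eta=0$ with multiplicity $\delta$ and $\eta=\theta$ with multiplicity $s_2$.

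By the Leray spectral sequence, $\mH^1(\mathcal R)$ embeds in $\bigoplus_\lambda\mH^1(X_n,\Sch_\lambda\lu)\otimes\Sch_\lambda U$. If $r=2$, Theorem \ref{thm-vanishing} shows that only partitions $(a,b)$ with $b\geq3$ occur, and $[\Sch_{(a,b)}U]=\delta^bs_{a-b}$.
\end{proof}

Let $\overline m_n$ be the solution of \eqref{eqn-recursion} with the same values at $n=3$ and with all $\varepsilon_n$ replaced by $0$. This recursion also has the solution
\[
m_\infty(\theta)=[\Wx],\qquad m_\infty(\sigma)=[\wedge^2\Wx],\qquad m_\infty(\kappa)=[S^2\Wx],
\]
which does not depend on $n$. Indeed, the first two equations follow from $\Wx=U\otimes(\C\oplus\Wx)$ and its exterior square. The third reads $(1-s)[\Wx]^2=s[\Wx]$.

The differences $d_n=\overline m_n-m_\infty$ therefore satisfy the homogeneous part of the recursion. Since $[\wedge^2(U\otimes U)]=2\delta s_2$, their initial values are
\[
d_3(\theta)=-s^3-\cdots,\qquad d_3(\kappa)=-s_2-s^3-\cdots,\qquad d_3(\sigma)=-\delta s-(s^4+2\delta s_2)-\cdots,
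\]
where the dots denote terms of higher degree. By induction,
\[
d_n(\theta)=-s^n-\cdots,\qquad d_n(\kappa)=A_n+B_n+\cdots,\qquad d_n(\sigma)=A'_n+B'_n+\cdots .
\]
Here $A_n,B_n,A'_n,B'_n$ have degrees $n-1,\ n,\ n,\ n+1$ respectively, and for $n\geq4$
\begin{equation}\label{eqn-leading}
\begin{aligned}
A_n&=sA_{n-1}-A'_{n-1},& B_n&=sB_{n-1}-B'_{n-1}+sA'_{n-1}-s^n,\\
A'_n&=\delta A_{n-1},& B'_n&=s_2A'_{n-1}+\delta B_{n-1}-s^{n+1}.
\end{aligned}
\end{equation}

\paragraph{Case $r=3$.}
From $A_3=-s_2$ and $A'_3=-\delta s$ we find
\[
A_4=-s_3+[\wedge^3U],\qquad A_5=-s_4+2\,[\Sch_{(2,1,1)}U].
\]
We have $m_4(\kappa)=\overline m_4(\kappa)+\varepsilon_4$ and $m_5(\kappa)=\overline m_5(\kappa)+s\varepsilon_4+\varepsilon_5$. So for $n=4$ and $n=5$, some Schur module occurs more often in $m_n(\kappa)$ than in $S^2\Wx$. By Lemma \ref{lemma-words},
\begin{equation}\label{eqn-r3}
\Nc_3(\lsl_4)\ \text{ and }\ \Nc_3(\lsl_5)\ \text{ are not normal.}
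\end{equation}
The module $L_\kappa$ found here for $\lsl_4$ is the one that appears in \cite[Section 5.3]{VX}.

\paragraph{Case $r=2$.}
Now $ss_k=s_{k+1}+\delta s_{k-1}$ for $k\geq 0$. The left column of \eqref{eqn-leading} gives $A_n=-s_{n-1}$ and $A'_n=-\delta s_{n-2}$. The right column gives
\[
B_3=-s_3-2\delta s_1,\qquad B_4=-s_4-2\delta s_2-3\delta^2 .
\]
For $n\geq5$, we eliminate $B'_{n-1}$ and use the Clebsch--Gordan rule:
\[
B_n-sB_{n-1}+\delta B_{n-2}=\delta\,(s_2s_{n-4}-s\,s_{n-3})=\delta^3s_{n-6}.
\]
The solution is
\begin{equation}\label{eqn-Bn}
B_n=-s_n-2\delta s_{n-2}-3\delta^2s_{n-4}+\delta^3\sum_{\substack{i+j=n-6\\ i,j\geq0}}s_is_j .
\end{equation}

\begin{proposition}\label{prop-count}
Let $r=2$ and $n\geq6$. Then $L_\kappa\otimes\Sch_{(n-3,3)}U$ occurs at least $n-5$ times in $\C[\Nt_2]/\C[\Nc_2]$. In particular, $\Nc_2(\lsl_n)$ is not normal.
\end{proposition}
\begin{proof}
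Each product $s_is_j$ contains $s_{i+j}$ once. So by \eqref{eqn-Bn}, the coefficient of $\delta^3s_{n-6}$ in $\overline m_n(\kappa)$ exceeds its coefficient in $[S^2\Wx]$ by $n-5$. In view of Lemma \ref{lemma-words}, it suffices to show that this coefficient in $\Delta_n(\kappa)$ is nonnegative, where $\Delta_n=m_n-\overline m_n$.

We have $\Delta_3=0$ and $\Delta_n(\theta)=0$, and
\[
\Delta_n(\sigma)=s_2\Delta_{n-1}(\sigma)+\delta\Delta_{n-1}(\kappa),\qquad
\Delta_n(\kappa)=s\Delta_{n-1}(\kappa)+(s-1)\Delta_{n-1}(\sigma)+\varepsilon_n .
\]
Since $\delta^3$ divides $\varepsilon_n$, induction shows that $\delta^3$ divides $\Delta_n(\kappa)$ and that $\delta^4$ divides $\Delta_n(\sigma)$. Therefore
\[
\Delta_n(\kappa)\equiv\sum_{k=4}^ns^{n-k}\varepsilon_k\pmod{\delta^4}.
\]
The right-hand side is nonnegative, and multiples of $\delta^4$ only involve the classes $[\Sch_{(a,b)}U]$ with $b\geq4$.
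\end{proof}

\begin{example}
For pairs of $6\times6$ matrices, consider the covariants of type $L_\kappa$ and degree six that are invariant under $SL(U)$. Pairs of words of lengths $(1,5)$, $(2,4)$ and $(3,3)$ supply at most $5+5+1=11$ of them. On the normalization there are at least $12$.
\end{example}

\section{The remaining Lie types}\label{sec-other}
By Lemma \ref{lemma-criterion} it is enough to consider $r=2$. For a simple root $\alpha$, an \emph{$\alpha$-line} is a fiber of $X\to G/P_\alpha$. We regard the fibers of $\pi$ as subsets of $X$.

\subsection{Two root lengths}

\begin{proposition}\label{prop-nsl}
If $\g$ is not simply-laced, then $\Nc_2(\g)$ is not normal.
\end{proposition}
\begin{proof}
The part of $\C[\Nt_2]$ that is linear in $x_2$ is $\mH^0(\Nt,\lu)$. The polynomial functions in it form the image of $\mH^0(\Nt,\g)=\g\otimes\C[\Nc]$. As $\mH^1(\Nt,\g)=0$, the cokernel is $\mH^1(\Nt,\lb)$, and we must show that it is nonzero.

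Let $Y$ be the reduced Springer fiber over a subregular element $e$. It is a connected curve whose components are projective lines. For $\g$ of type $B_n$, $C_n$, $F_4$ or $G_2$, the number $N$ of components is $2n-1$, $n+1$, $6$ or $4$ respectively \cite[Section 6.3]{Slo}. In each case $N>\dim\h$.

Restriction of one-forms to the components $C$ gives a map $\n|_Y\to\bigoplus_C\Omega_C$ that is onto outside a finite set. Since $Y$ is a curve, it induces a surjection on $\mH^1$, and so $\dim\mH^1(Y,\n)\geq N$. The exact sequence
\[
\h=\mH^0(Y,\h)\lra\mH^1(Y,\n)\lra\mH^1(Y,\lb)
\]
shows that $\mH^1(Y,\lb)\neq0$. Near $e$ the fibers of $\pi:\Nt\to\Nc$ have dimension at most one, so $R^2\pi_*$ vanishes there on coherent sheaves. Hence the stalk of $R^1\pi_*\lb$ at $e$ maps onto $\mH^1(Y,\lb)$. As $\Nc$ is affine, $\mH^1(\Nt,\lb)\neq0$.
\end{proof}

\subsection{The \texorpdfstring{$\mathfrak{so}_8$}{so(8)} computation}\label{sec-so8}
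Let $\g=\mathfrak{so}_8$. Denote the central simple root by $\beta$ and the others by $\gamma_1,\gamma_2,\gamma_3$. The highest root $\theta=2\beta+\gamma_1+\gamma_2+\gamma_3$ is the fundamental weight attached to $\beta$.

Let $V=\C^2$, with basis $v_+,v_-$ and skew form normalized by $v_+\wedge v_-=1$. We identify $\g^2$ with $\g\otimes V$, so that the functions $a_\alpha$ take values in $V$.

\paragraph{A quartic function.}
The polynomial
\begin{equation}\label{eqn-phi}
\varphi=(a_{\beta+\gamma_1}\wedge a_\beta)\,(a_{\gamma_2}\wedge a_{\gamma_3})\in\C[\n^2]
\end{equation}
has weight $\theta$. For a simple root $\alpha$, the operator $f_\alpha$ sends $a_{\alpha'}$ to a multiple of $a_{\alpha'-\alpha}$, or to zero if $\alpha'-\alpha$ is not a positive root. Since $a_\beta\wedge a_\beta=0$, we get
\[
f_{\gamma_1}\varphi=f_{\gamma_2}\varphi=f_{\gamma_3}\varphi=0,\qquad f_\beta^2\varphi=0 .
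\]
So $\varphi$ is a cocycle in the complex of Proposition \ref{prop-BGG} for $\lambda=\theta$. It extends to a highest weight vector $\Phi\in\C[\Nt_2]$, whose restriction to the fiber $\n^2$ is $\varphi$.

Let $M\cong SL_2\times SL_2\times SL_2$ be the subgroup with simple roots $\gamma_i$, let $\lm$ be its Lie algebra, and write $e_i,f_i$ for its standard generators. The function $\Phi$ is invariant under $M$, under $\exp(te_\beta)$, and under $SL(V)$ acting on the second factor of $\g\otimes V$.

\paragraph{A symmetric point.}
Grade $\g=\bigoplus_{k=-2}^2\g_k$ by the coefficient of $\beta$. As an $M$-module, $\g_{-1}$ is the space of trilinear forms on $V\times V\times V$. So an element of $\g_{-1}\otimes V$ is a trilinear map to $V$. We take
\begin{equation}\label{eqn-x}
x(u_1,u_2,u_3)=c_1(u_2\wedge u_3)\,u_1+c_2(u_3\wedge u_1)\,u_2+c_3(u_1\wedge u_2)\,u_3,
\end{equation}
with distinct constants $c_1,c_2,c_3$. The point $x\in\n^2$ is fixed by the diagonal subgroup $D\cong SL_2$ of $M\times SL(V)$.

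The flag variety of $M$ is $(\PP^1)^3\subset X$, and its base point is the triple of lines spanned by $(v_-,v_-,v_-)$. Up to nonzero constants that do not depend on the $c_i$, we have
\begin{equation}\label{eqn-coords}
\begin{aligned}
a_\beta(x)&=x(v_-,v_-,v_-)=0,& a_{\beta+\gamma_1}(x)&=x(v_+,v_-,v_-)=(c_3-c_2)v_-,\\
a_{\beta+\gamma_2}(x)&=x(v_-,v_+,v_-)=(c_1-c_3)v_-,& a_{\beta+\gamma_3}(x)&=x(v_-,v_-,v_+)=(c_2-c_1)v_- .
\end{aligned}
\end{equation}
Put $E_i=e_i\otimes v_+$ and $E'_i=f_i\otimes v_-$. Then \eqref{eqn-coords} gives
\begin{equation}\label{eqn-bracket}
[e_\beta,x]=t_1E'_1+t_2E'_2+t_3E'_3,
\end{equation}
where $t_1,t_2,t_3$ are fixed nonzero multiples of $c_3-c_2$, $c_1-c_3$ and $c_2-c_1$. The linear forms $t_2$ and $t_3$ in the $c_i$ are not proportional. We may and do choose the distinct constants $c_i$ so that $t_2\neq t_3$.

\begin{proposition}\label{prop-so8}
The variety $\Nc_2(\mathfrak{so}_8)$ is not normal at $x$.
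\end{proposition}
\begin{proof}
Suppose it is. Then there is a holomorphic function $F$ on a neighborhood of $x$ in $\g\otimes V$ that agrees with $\Phi$ on $\Nc_2$. After averaging over $SU(2)\subset D$, we may assume that the differential $dF$ and the Hessian $H$ of $F$ at $x$ are $D$-invariant. Put $h_{ij}=H(E_i,E'_j)$.

We first compute the $h_{ij}$. The element of $D$ with $v_+\mapsto v_-$ and $v_-\mapsto-v_+$ sends $E_i$ to $-E'_i$ and $E'_i$ to $E_i$. Hence $h_{ij}=-h_{ji}$.

For $i\neq j$, the point $z=x+aE_i+bE'_j$ lies in $\Nc_2$ for all $a,b\in\C$. Indeed, $m^{-1}z\in\n^2$, where $m\in M$ is the above Weyl element in the $i$-th factor and the identity in the others. Thus $F(z)=\varphi(m^{-1}z)$ for small $a,b$. The second factor in \eqref{eqn-phi} vanishes at $m^{-1}z$ unless $\{i,j\}=\{2,3\}$, and so $h_{12}=h_{13}=0$. For $(i,j)=(2,3)$, the value $F(z)$ is a nonzero constant times
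\[
ab\cdot x(v_+,v_+,v_-)\wedge x(v_-,v_+,v_-)=ab\,(c_1-c_2)(c_1-c_3).
\]
Hence $h_{23}\neq0$.

Next we use the invariance of $\Phi$ under $\exp(te_\beta)$. It gives $dF_z([e_\beta,z])=0$ for all $z\in\Nc_2$ near $x$. Putting $z=x+aE_i$ and differentiating at $a=0$, we obtain
\[
H(E_i,[e_\beta,x])+dF([e_\beta,E_i])=0 .
\]
Now sum over $i$. The vector $\sum_i[e_\beta,E_i]=[e_\beta,e_1+e_2+e_3]\otimes v_+$ lies in $S^3V\otimes V$, where $S^3V\subset\g_1$ is the $D$-submodule generated by the lowest weight vector $e_\beta$. This tensor product has no trivial summand, so $dF$ vanishes on it. With \eqref{eqn-bracket} we arrive at
\[
0=\sum_{i,j}h_{ij}t_j=h_{23}\,(t_3-t_2),
\]
a contradiction.
\end{proof}

\subsection{Extension to types \texorpdfstring{$D$}{D} and \texorpdfstring{$E$}{E}}
To carry this singularity into a larger Lie algebra, we need to know the fiber of $\pi$ over $x$. The next lemma holds for any $\g$.

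\begin{lemma}\label{lemma-lines}
Let $z\in\Nc_r$ and $gB\in\pi^{-1}(z)$. The $\alpha$-line through $gB$ lies in $\pi^{-1}(z)$ if and only if $a_\alpha(g^{-1}z)=0$. Any two points of $\pi^{-1}(z)$ are joined by a chain of such lines, for various simple roots $\alpha$.
\end{lemma}
\begin{proof}
The nilradicals of two distinct Borel subalgebras on an $\alpha$-line intersect in the nilradical of the corresponding minimal parabolic. This gives the first claim, and shows that a line with two points in the fiber lies in the fiber. Given two points of the fiber, choose a maximal torus common to both Borel subgroups, and a minimal gallery between the two Weyl chambers. A root that occurs in both nilradicals occurs in the nilradical for every chamber of the gallery. So the whole gallery lies in the fiber.
\end{proof}

\begin{lemma}\label{lemma-fiber}
For $\g=\mathfrak{so}_8$ and $x$ as in \eqref{eqn-x}, the fiber $\pi^{-1}(x)$ is the union of $(\PP^1)^3$ and of the $\beta$-lines through the points of its diagonal. In particular, its image in each of the three quadrics $G/P^{(i)}$ has dimension one, where $P^{(i)}$ is the maximal parabolic subgroup omitting $\gamma_i$.
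\end{lemma}
\begin{proof}
Clearly $(\PP^1)^3\subset\pi^{-1}(x)$, and the $\gamma_i$-lines through its points stay in it. The $\beta$-line through a triple of lines $(u_1,u_2,u_3)$ lies in the fiber if and only if $x(u_1,u_2,u_3)=0$. This holds on the diagonal. Off the diagonal, the linear relations among the $u_i$ are the multiples of $(u_2\wedge u_3,\,u_3\wedge u_1,\,u_1\wedge u_2)$, and at least two entries of this vector are nonzero. As the $c_i$ are distinct, $x(u_1,u_2,u_3)\neq0$ there.

By Lemma \ref{lemma-lines}, it remains to show that no $\gamma_i$-line in the fiber meets one of these $\beta$-lines outside $(\PP^1)^3$. Since $D$ is transitive on the diagonal, we may consider the line $P_\beta/B$. The $P_\beta$-module $\n_\beta$ has a two-dimensional irreducible quotient with basis $f_{\gamma_i},f_{\beta+\gamma_i}$. The image of $x$ in it is $f_{\beta+\gamma_i}\otimes a_{\beta+\gamma_i}(x)$, which is nonzero by \eqref{eqn-coords}. So for $g\in P_\beta$ we have $a_{\gamma_i}(g^{-1}x)=0$ only if $g$ preserves the line $\C f_{\beta+\gamma_i}$, that is, only if $g\in B$.

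Finally, the projection to $G/P^{(i)}$ contracts all $\beta$-lines and maps $(\PP^1)^3$ onto its $i$-th factor.
\end{proof}

\begin{proposition}\label{prop-DE}
If $\g$ is of type $D_n$ with $n\geq4$, or of type $E_6$, $E_7$ or $E_8$, then $\Nc_2(\g)$ is not normal.
\end{proposition}
\begin{proof}
Let $P\supset B$ be the parabolic subgroup whose Levi factor $L$ has as simple roots the trivalent node $\beta$ and its neighbors $\gamma_1,\gamma_2,\gamma_3$. Let $\n_P$ be its nilradical. The derived algebra of $\mathrm{Lie}(L)$ is $\mathfrak{so}_8$. Take the point $x\in\Nc_2(\mathfrak{so}_8)$ of Section \ref{sec-so8}, and let $\Sigma\subset P/B$ be the fiber described in Lemma \ref{lemma-fiber}. For every $y\in\n_P^2$ we have $\pi^{-1}(x+y)\cap P/B=\Sigma$.

We claim that $\pi^{-1}(x+y)=\Sigma$ for general $y$. Let $\alpha$ be a simple root outside $L$. It is not adjacent to $\beta$, and it is adjacent to at most one $\gamma_i$. The linear form $a_\alpha$ on $\n_P$ is a lowest weight vector for $L$. So its line is preserved either by $L$, or by the maximal parabolic subgroup of $L$ that omits $\gamma_i$.

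For $l\in L$, the equation $a_\alpha(l^{-1}(x+y))=a_\alpha(l^{-1}y)=0$ is a linear condition of codimension two on $y$. By what was just said and by Lemma \ref{lemma-fiber}, these conditions form a family of dimension at most one as $lB$ runs over $\Sigma$. A general $y$ therefore satisfies none of them, for any $\alpha$. The claim now follows from Lemma \ref{lemma-lines}.

The map $\pi$ factors as
\[
\Nt_2(\g)\lra Z:=G\times_P\bigl(\Nc_2(\mathfrak{so}_8)\times\n_P^2\bigr)\lra\Nc_2(\g),
\]
and both arrows are proper and birational. By the claim, the fiber of the second arrow over $x+y$ is a single point. If $\Nc_2(\g)$ were normal, that arrow would be an isomorphism over a neighborhood of $x+y$, by Zariski's main theorem. But $Z$ is locally the product of $\Nc_2(\mathfrak{so}_8)$ with a smooth variety. So $\Nc_2(\mathfrak{so}_8)$ would be normal at $x$, contrary to Proposition \ref{prop-so8}.
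\end{proof}

\paragraph{Summary.}
The cases treated above cover all simple Lie algebras.

\begin{theorem}\label{thm-main}
Let $\g$ be a complex simple Lie algebra and $r\geq2$. The following are equivalent.
\begin{itemize}
\item[(1)] The null cone $\Nc_r(\g)$ has rational singularities.
\item[(2)] The null cone $\Nc_r(\g)$ is Cohen--Macaulay.
\item[(3)] The null cone $\Nc_r(\g)$ is normal.
\item[(4)] Either $\g$ is $\lsl_2$ or $\lsl_3$, or else $r=2$ and $\g$ is $\lsl_4$ or $\lsl_5$.
\end{itemize}
\end{theorem}
\begin{proof}
Rational singularities are Cohen--Macaulay, so (1) implies (2). By Lemma \ref{lemma-R1}, (2) implies (3). By Proposition \ref{prop-positive}, (4) implies (1).

Suppose that (4) fails. If $\g$ is $\lsl_4$ or $\lsl_5$, then $r\geq3$, and $\Nc_3$ is not normal by \eqref{eqn-r3}. In all other cases $\Nc_2$ is not normal, by Propositions \ref{prop-count}, \ref{prop-nsl} and \ref{prop-DE}. By Lemma \ref{lemma-criterion}, (3) fails.
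\end{proof}

\begin{corollary}
The variety of pairs of complex $n\times n$ matrices that are simultaneously conjugate to strictly triangular matrices has rational singularities for $n\leq5$. For $n\geq6$ it is neither normal nor Cohen--Macaulay. \hfill$\square$
\end{corollary}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{BGG}

\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, Differential operators on the base affine space and a study of $\g$-modules, in \emph{Lie groups and their representations}, Halsted, New York, 1975, 21--64.

\bibitem[Bo]{Bott} R. Bott, Homogeneous vector bundles, \emph{Ann. of Math.} 66 (1957), 203--248.

\bibitem[Br1]{Br1} B. Broer, Line bundles on the cotangent bundle of the flag variety, \emph{Invent. Math.} 113 (1993), 1--20.

\bibitem[Br2]{Br2} B. Broer, Normality of some nilpotent varieties and cohomology of line bundles on the cotangent bundle of the flag variety, in \emph{Lie theory and geometry}, Progr. Math. 123, Birkh\"auser, 1994, 1--19.

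\bibitem[CM]{CM} J.-Y. Charbonnel and A. Moreau, Nilpotent bicone and characteristic submodule of a reductive Lie algebra, \emph{Transform. Groups} 14 (2009), 319--360.

\bibitem[CZ]{CZ} J.-Y. Charbonnel and M. Zaiter, On the commuting variety of a reductive Lie algebra and other related varieties, \emph{J. Algebra} 458 (2016), 445--497.

\bibitem[He]{Hes} W.~H. Hesselink, Cohomology and the resolution of the nilpotent variety, \emph{Math. Ann.} 223 (1976), 249--252.

\bibitem[Ko]{Kos} B. Kostant, Lie group representations on polynomial rings, \emph{Amer. J. Math.} 85 (1963), 327--404.

\bibitem[KW]{KW} H. Kraft and N.~R. Wallach, On the nullcone of representations of reductive groups, \emph{Pacific J. Math.} 224 (2006), 119--139.

\bibitem[LQ]{LQ} A. Lachowska and Y. Qi, The center of small quantum groups I: the principal block in type A, \emph{Int. Math. Res. Not. IMRN} 2018, 6349--6405.

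\bibitem[Pr]{Pro} C. Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} 19 (1976), 306--381.

\bibitem[Sl]{Slo} P. Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Sn]{Sno} A. Snowden, Singularities of ordinary deformation rings, \emph{Math. Z.} 288 (2018), 759--781.

\bibitem[VX]{VX} K. Vilonen and T. Xue, The null-cone and cohomology of vector bundles on flag varieties, \emph{Represent. Theory} 20 (2016), 482--498; arXiv:1505.07619.

\bibitem[We]{Wey} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
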